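\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\NN{\mathbb N}\def\RR{\mathbb R}
\def\bP{\mathbf P}\def\bE{\mathbf E}
\def\cS{\mathcal S}\def\cO{\mathcal O}\def\cH{\mathcal H}
\def\1{\mathbf 1}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Largest and smallest balls of the Brownian sphere]{Volume asymptotics for the largest and smallest balls of the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest and the smallest volume of a ball of radius $r$ in the Brownian sphere are studied as $r\downarrow0$. We prove that they are almost surely equivalent to $\frac{2048\pi^2}{3\Gamma(1/4)^8}\,r^4\log(1/r)$ and $\frac{27}{512}\,r^4/\log^3(1/r)$, respectively. For the smallest ball we also find the second order term, up to tight fluctuations. As an application, the Hausdorff dimensions of the sets of thick and thin points are computed.
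\end{abstract}

\maketitle

\section{Introduction}

The Brownian sphere, or Brownian map, is the random compact metric measure space $(\cS,D,\Vol)$ that arises as the scaling limit of large uniform planar maps \cite{LG13,Mie}. It is built from a normalized Brownian excursion $(\zeta_s)_{0\le s\le1}$ and a process of labels $Z$. Given $\zeta$, the process $Z$ is continuous, centered and Gaussian, with $Z_0=0$ and
\begin{equation}\label{def_Z}
\EE[(Z_s-Z_t)^2\mid\zeta]=d_\zeta(s,t)\coloneqq\zeta_s+\zeta_t-2\min_{[s\wedge t,s\vee t]}\zeta .
\end{equation}
View $[0,1]$ as a circle, and let $D$ be the largest pseudo-metric that vanishes wherever $d_\zeta$ does and satisfies
\begin{equation}\label{inq_D}
D(s,t)\le Z_s+Z_t-2\min_I Z
\end{equation}
for both arcs $I$ joining $s$ and $t$. Then $\cS$ is the quotient of $[0,1]$ by $\{D=0\}$, and $\Vol$ is the image of Lebesgue measure under the projection $p:[0,1]\to\cS$.

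A typical open ball $B(x,r)$ of $\cS$ has volume of order $r^4$. This paper is concerned with the two extreme values
\[
M(r)=\sup_{x\in\cS}\Vol(B(x,r)),\qquad m(r)=\inf_{x\in\cS}\Vol(B(x,r)).
\]
Le Gall \cite{LG10} showed that both are $r^{4+o(1)}$, and the analogue for Liouville quantum gravity is due to Ang, Falconet and Sun \cite{AFS}. In their study of the Liouville heat kernel, Andres, Kajino, Kavvadias and Miller \cite[Theorem 4.1]{AKKM} placed $m(r)$ and $M(r)$ between $r^4\log^{-\kappa}(1/r)$ and $r^4\log^{\kappa}(1/r)$ for some $\kappa$. Le Gall \cite{LG22} bounded the $k$-th moment of the volume of a typical ball by $C^kk!\,r^{4k}$, from which one deduces $M(r)=O(r^4\log(1/r))$. To our knowledge, these are the best uniform estimates available. They leave open the exact size of both $M(r)$ and $m(r)$.

More is known for other random measures. For the occupation measure of spatial Brownian motion, the question of the heaviest ball was posed by Taylor. It was answered by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ1}, who also found the dimensions of the thick points and, in \cite{DPRZ2}, of the thin points. For the Brownian continuum random tree, the extreme masses of balls are known up to multiplicative constants \cite{Cro,DW}. We solve the corresponding problem for the Brownian sphere. Set
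\begin{equation}\label{def_mu}
\mu_*=\frac{3\,\Gamma(1/4)^8}{512\,\pi^2}\approx17.73 .
\end{equation}

\begin{theorem}\label{thm_main}
The following limits hold almost surely.
\begin{enumerate}[(i)]
\item For the largest ball,
\[
\lim_{r\downarrow0}\frac{M(r)}{r^4\log(1/r)}=\frac4{\mu_*}=\frac{2048\,\pi^2}{3\,\Gamma(1/4)^8}.
\]
\item For the smallest ball,
\[
\lim_{r\downarrow0}\frac{m(r)}{r^4\log^{-3}(1/r)}=\frac{27}{512}.
\]
\end{enumerate}
\end{theorem}

The proof rests on a formula for the Laplace transform of the volume of a typical ball (Theorem \ref{thm_lap}). We derive it from the semilinear equation of the Brownian snake, by the method of \cite{Del,CLG}. Its first singularity on the negative axis gives the upper tail of the volume, and its decay at $+\infty$ gives the lower tail. As in \cite{LG22}, re-rooting and a spine decomposition turn estimates at one point into estimates at most points, and a covering argument then rules out balls that are too large or too small.

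For the converse we follow the scheme of \cite{OT,DPRZ1}, which calls for about $r^{-4}$ independent trials. Volumes of different balls are not independent, since $D$ is an infimum over chains that may run through all of $[0,1]$. We therefore use events that involve a single subtree of the tree coded by $\zeta$. A subtree with much mass near its lowest label forces a large ball around that label. A subtree of small mass whose labels climb by $r$ forces a small ball around its highest label; the exponential cost of such a climb goes back to Aldous \cite{Ald}. We show that these two local mechanisms already achieve the upper bounds. Below, $c$ and $C$ denote positive finite constants which may change from line to line.

For small balls, our two probability estimates match up to a constant factor. This yields the second order term.

\begin{proposition}\label{prop_second}
As $r\downarrow0$, the following random variables are tight:
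\[
\frac32\Big(\frac{r^4}{m(r)}\Big)^{1/3}-4\log\frac1r-\frac72\log\log\frac1r .
\]
\end{proposition}

The same estimates give the multifractal spectra of $\Vol$ on the scales of Theorem \ref{thm_main}. Here $\dim$ stands for Hausdorff dimension, taken with respect to $D$ for subsets of $\cS$.

\begin{proposition}\label{prop_dim}
Almost surely, for all $a\in[0,4/\mu_*]$, all $b\in[27/512,\infty]$ and all nonempty open sets $G\subset\cS$, the two sets below are nonempty and
\begin{align*}
\dim\Big\{x\in G:\limsup_{r\downarrow0}\frac{\Vol(B(x,r))}{r^4\log(1/r)}=a\Big\}&=4-\mu_*a,\\
\dim\Big\{x\in G:\liminf_{r\downarrow0}\frac{\Vol(B(x,r))}{r^4\log^{-3}(1/r)}=b\Big\}&=4-\frac3{2\,b^{1/3}} .
\end{align*}
\end{proposition}

We do not obtain the second order term of $M(r)$, nor a limit law in Proposition \ref{prop_second}. The notation for the Brownian snake, and the known facts (F1)--(F5) that we use, are collected in Appendix \ref{sec_app}.

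\section{Proof of Theorem \ref{thm_main}}

Write $L=\log(1/r)$ and $r_n=e^{-\sqrt n}$. Note that $r_{n+1}/r_n\to1$, and that $\sum_nr_n^\gamma<\infty$ for every $\gamma>0$. For $x\in\cS$ and $0<r<1$, define
\[
\theta^+(x,r)=\frac{\mu_*\Vol(B(x,r))}{r^4L},\qquad
\theta^-(x,r)=\frac3{2L}\Big(\frac{r^4}{\Vol(B(x,r))}\Big)^{1/3}.
\]
Theorem \ref{thm_main} says that $\sup_x\theta^\pm(x,r)\to4$. We bound these suprema from above in Section \ref{ss_ub} and from below in Section \ref{ss_lb}, and we conclude in Section \ref{ss_cpl}.

\subsection{The upper bound}\label{ss_ub}

Recall from (F1) that $V_r$ is the volume of the ball of radius $r$ around the point $x_*$ of minimal label $Z_*$. For $\eta\in(0,1)$, let $A_\eta=\{M(\eta)\le1/2\}$. By (F1), $\PP(A_\eta)\to1$ as $\eta\downarrow0$. By (F2), every nonnegative measurable function $F$ of the pointed space satisfies
\begin{equation}\label{inq_reroot}
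\EE\Big[\1_{A_\eta}\int F(x)\Vol(dx)\Big]\le2\,\EE\big[F(x_*)\Vol(\cS\setminus B(x_*,\eta))\big]=2\,\EE[F(x_*);Z_*\le-\eta].
\end{equation}
We begin with the two tails of $V_r$.

\begin{lemma}\label{lmm_up}
For $\mu\in(0,\mu_*)$ and $\eta\in(0,1)$, there is $C_{\mu,\eta}$ such that, for $r\le\eta/2$ and $v>0$,
\[
\PP(V_r\ge v,\ Z_*\le-\eta)\le C_{\mu,\eta}\,e^{-\mu v/r^4}.
\]
\end{lemma}

\begin{proof}
Choose $h\in(0,1)$ with $\mu(1+h)<\mu_*$, and put $r'=(1+h)^{1/4}r$. By scaling,
\[
\NN_0(1\le\sigma\le1+h)\,\PP(V_r\ge v,\ Z_*\le-\eta)\le\NN_0(V_{r'}\ge v,\ Z_*\le-\eta).
\]
Condition on $Z_*$ and apply Markov's inequality. By Lemma \ref{lmm_cons}(i) and scaling, the right side is at most $C\eta^{-2}\exp(-\mu(1+h)v/r'^4)=C\eta^{-2}e^{-\mu v/r^4}$.
\end{proof}

The next lemma is sharper than Theorem \ref{thm_main} requires. Its prefactor and its second radius $s$ are needed for Proposition \ref{prop_second}.

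\begin{lemma}\label{lmm_low}
For $\eta\in(0,1)$, there is $C_\eta$ such that, whenever $0<s\le w\le r/10$, $r\le\eta/8$, $v>0$ and $v'\in(0,\infty]$,
\[
\PP(V_s\le v',\ V_r\le v,\ Z_*\le-\eta)\le C_\eta\sqrt{\frac wr}\,\exp\Big(\frac v{2w^4}-\frac{2r}w-\frac32\Big(\frac{s^4}{v'}\Big)^{1/3}\Big).
\]
\end{lemma}

\begin{proof}
We use the spine decomposition (F3).

{\bf Step 1.} For $a>0$, let $X_a$ be the time spent in $(0,a)$ by the snakes grafted before $T_{4a}$. The event $\{\Lambda_{2R}<T_{4R}\}$ has probability $1-2^{-7}$ and is independent of $X_R$. On this event, $X_R$ counts all the snakes grafted before $\Lambda_{2R}$. Hence Lemma \ref{lmm_cons}(iii) gives
\begin{equation}\label{inq_X}
\bE e^{-X_R/2}\le2\,\NN_{2R}(e^{-V_R/2}\mid Z_*=0)\le Ce^{-2R},\qquad R>0.
\end{equation}
Taking $R=(s^4/v')^{1/3}$ and using scaling, we get
\begin{equation}\label{inq_early}
\bP(X_s\le v')=\bP(X_R\le R)\le C\exp\big(-\tfrac32(s^4/v')^{1/3}\big).
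\end{equation}
The final bound is trivial for $v'=\infty$.

{\bf Step 2.} Let $Y$ be the time spent in $(0,r)$ by the snakes grafted during $[T_{4w},T_{4r})$. It is independent of $X_s$. We claim that
\begin{equation}\label{inq_Y}
\bP(Y\le v)\le C\sqrt{w/r}\,\exp\big(v/(2w^4)-2r/w\big).
\end{equation}
By scaling, we may take $w=1$ and $r=R\ge10$. The variable $X_R-Y$ is independent of $Y$, and it is at most the total duration of the snakes grafted before $T_4$. That duration is finite and does not depend on $R$. So \eqref{inq_X} implies $\bE e^{-Y/2}\le Ce^{-2R}$.

For integers $4\le k\le R-2$, let $Y_k$ be the part of $Y$ that comes from $[T_k,T_{k+1})$. The $Y_k$ and the remainder of $Y$ are independent. They stay independent under the probability $\widetilde\bP$ with density proportional to $e^{-Y/2}$.

The drift of $U$ is bounded on $[3,\infty)$. Thus, with probability at least $c$ uniformly in $k$, we have $\frac12\le T_{k+1}-T_k\le1$ and $U>k-1$ on $[T_k,T_{k+1}]$. Given such a path, each of the following events for the snakes grafted during this interval has probability at least $c$:
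\begin{itemize}
\item their total duration is at most $1$;
\item exactly one of them has duration in $[3,4]$ and labels within distance less than $1$ of its starting point, and the others have total duration at most $1$.
\end{itemize}
Therefore $\bP(Y_k\le1)\ge c$ and $\bP(3\le Y_k\le5)\ge c$. The density of the law of $Y_k$ under $\widetilde\bP$ with respect to its law under $\bP$ is at least $e^{-Y_k/2}$, so both bounds also hold under $\widetilde\bP$. It follows that $\sup_z\widetilde\bP(z\le Y_k\le z+1)\le1-c$.

The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pet} states that the largest mass of a unit interval for a sum of independent variables is at most $C(\sum_k(1-q_k))^{-1/2}$, where $q_k$ is the same quantity for the $k$-th summand. Hence $\sup_z\widetilde\bP(z\le Y\le z+1)\le CR^{-1/2}$, and
\[
\bP(Y\le v)=\bE e^{-Y/2}\;\widetilde\bE[e^{Y/2};Y\le v]\le Ce^{-2R}R^{-1/2}\sum_{j\ge0}e^{(v-j)/2}.
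\]
This proves \eqref{inq_Y}.

{\bf Step 3.} It remains to condition on $\sigma=1$. Let $x\ge\eta$. Consider the time interval from $T_{3\eta/4}$ to the next exit of $U$ from $(\eta/2,\eta)$. It lies between $T_{4r}$ and $\Lambda_x$. Its length $\tau$ is independent of $(X_s,Y)$ and satisfies $\bE\tau^{-2}<\infty$.

Let $S$ be the total duration of those snakes grafted in this interval whose labels stay within $\eta/4$ of their starting point. Given $U$ and all other snakes, $S$ is the value at time $\tau$ of a subordinator with L\'evy measure $4\NN_0(\sigma\in dt,\ \max|Z|<\eta/4)$. Near $t=0$ this measure has density at least $ct^{-3/2}$. So the conditional characteristic function of $S$ is bounded in modulus by $\exp(-c\tau|\xi|^{1/2})$ for $|\xi|\ge C_\eta$, and $S$ has a conditional density bounded by $C_\eta(1+\tau^{-2})$. Since $V_s\ge X_s$ and $V_r\ge Y$, we obtain, for $0<h<1$,
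\[
\NN_x(V_s\le v',\ V_r\le v,\ 1\le\sigma\le1+h\mid Z_*=0)\le C_\eta h\,\bP(X_s\le v')\,\bP(Y\le v).
\]
On the other hand, scaling gives
\begin{multline*}
\NN_0(1\le\sigma\le1+h)\,\PP(V_s\le v',\ V_r\le v,\ Z_*\le-\eta)\\
\le\NN_0\big(V_s\le(1+h)v',\ V_r\le(1+h)v,\ Z_*\le-\eta,\ 1\le\sigma\le1+h\big).
\end{multline*}
Condition on $Z_*$, insert \eqref{inq_early} and \eqref{inq_Y}, divide by $h$ and let $h\downarrow0$. The lemma follows.
\end{proof}

\begin{lemma}\label{lmm_cover}
Almost surely, for all $\theta,\gamma>0$, both signs and all sufficiently small $r$, the set $\{x:\theta^\pm(x,r)\ge\theta\}$ can be covered by at most $r^{\theta-4-\gamma}$ balls of radius $r$.
\end{lemma}

\begin{proof}
It suffices to treat rational $0<\gamma<\theta$. Apply Lemma \ref{lmm_up} for the sign $+$. For the sign $-$, apply Lemma \ref{lmm_low} with $R=2\theta L/3$, $w=r/R$, $v=Rw^4$ and $v'=\infty$. In both cases,
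\[
\PP(\theta^\pm(x_*,r)\ge\theta,\ Z_*\le-\eta)\le r^{\theta-\gamma}
\]
for small $r$. Use \eqref{inq_reroot}, Markov's inequality and the Borel--Cantelli lemma, and then let $\eta\downarrow0$. Almost surely, for all rational $\theta,\gamma>0$ and all large $n$,
\begin{equation}\label{inq_vol}
\Vol\{y:\theta^\pm(y,r_n)\ge\theta\}\le r_n^{\theta-2\gamma}.
\end{equation}

Fix $\varepsilon\in(0,1/4)$. For small $r$, choose $n$ so that $r_n/r$ belongs to $[1+\varepsilon,1+2\varepsilon]$ for the sign $+$, and to $[1-2\varepsilon,1-\varepsilon]$ for the sign $-$. Suppose that $\theta^\pm(x,r)\ge\theta$ and $y\in B(x,\varepsilon r)$. Then $B(y,r_n)$ contains $B(x,r)$ in the first case, and is contained in it in the second. If $\varepsilon$ is small enough in terms of $\theta$ and $\gamma$, this gives $\theta^\pm(y,r_n)\ge\theta-\gamma$.

Take a maximal $r$-separated subset of $\{x:\theta^\pm(x,r)\ge\theta\}$. The balls of radius $\varepsilon r$ around its points are disjoint, and by (F1) each has volume at least $(\varepsilon r)^{4+\gamma}$. By \eqref{inq_vol} with $\theta-\gamma$ in place of $\theta$, there are at most $r^{\theta-4-5\gamma}$ such points when $r$ is small. As $\gamma$ is arbitrary, the proof is complete.
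\end{proof}

\subsection{The lower bound}\label{ss_lb}

A \emph{sub-excursion} is an interval $[g,d]$ such that $\zeta_g=\zeta_d<\zeta_s$ for $g<s<d$. We identify it with the snake $\omega=(\zeta_{g+s}-\zeta_g,\ Z_{g+s}-Z_g)_{0\le s\le d-g}$, so that $V_r(\omega)$ and the maximal label $Z^*(\omega)$ are defined. Two deterministic observations link sub-excursions to balls:
\begin{align}
V_r(\omega)\ge v\quad&\Longrightarrow\quad\Vol(B(p(s),r))\ge v\ \text{ for some }s\in[g,d],\label{imp_thick}\\
Z^*(\omega)\ge r\quad&\Longrightarrow\quad\Vol(B(p(s),r))\le d-g\ \text{ for some }s\in[g,d].\label{imp_thin}
\end{align}
For \eqref{imp_thick}, let $s$ minimize $Z$ on $[g,d]$. By \eqref{inq_D}, $D(s,t)\le Z_t-Z_s$ for all $t\in[g,d]$. For \eqref{imp_thin}, let $s$ maximize $Z$ on $[g,d]$. If $t\notin[g,d]$, the tree path from $s$ to $t$ passes through $g$, and the cactus bound \eqref{inq_cactus} gives $D(s,t)\ge Z_s-Z_g\ge r$.

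Let $\QQ$ be the law under which $\zeta$ is a two-sided Brownian motion and $Z$ is defined from it by \eqref{def_Z}. On a compact interval $J\subset(0,1)$, the increments of a Brownian excursion have a law absolutely continuous with respect to Wiener measure. Given $\zeta$, the law of the increments of $Z$ on $J$ depends only on the increments of $\zeta$ on $J$. Consequently,
\begin{equation}\label{abs_cont}
\PP\ll\QQ\quad\text{on the $\sigma$-field of the increments of $(\zeta,Z)$ on $J$.}
\end{equation}
Let $\omega_{t,\delta}$ be the largest sub-excursion of length at most $\delta$ that contains $t$ in its interior. We call $[t-\delta,t+\delta]$ its \emph{window}.

\begin{lemma}\label{lmm_trial}
Under $\QQ$, snakes $\omega_{t,\delta}$ with disjoint windows are independent, and each has the law
\[
\frac4{\sqrt{2\pi}}\,\frac{\sigma}{\sqrt{\delta-\sigma}}\,\1_{\{\sigma<\delta\}}\,\NN_0(d\omega).
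\]
\end{lemma}

\begin{proof}
The lifetime part of $\omega_{t,\delta}$ is determined by the increments of $\zeta$ in its window. Given $\zeta$, the labels of disjoint sub-excursions are uncorrelated, hence independent, and each has the conditional law \eqref{def_Z} for its own lifetime. This proves the independence, and reduces the second claim to one about $\zeta$.

For $h>0$, let $e^h$ be the excursion of $\zeta$ above the level $\zeta_t-h$ that straddles $t$, and let $S_h$ be its length. Then $S$ is the sum of two independent hitting time processes. It is thus the left-continuous version of a stable subordinator whose L\'evy measure gives mass $4/\sqrt{2\pi x}$ to $(x,\infty)$. The excursion we want is $e^H$, where $H$ is the time at which $S$ jumps over $\delta$. By the compensation formula,
\[
\QQ[F(e^H)]=\int_0^\infty\QQ\Big[F(e^h)\,\frac{4\cdot\1_{\{S_h<\delta\}}}{\sqrt{2\pi(\delta-S_h)}}\Big]dh .
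\]
Bismut's decomposition \cite[Chapter XII]{RY} states that $\int_0^\infty\QQ[F(e^h)]\,dh=\NN_0(\sigma F(\zeta))$ for all $F\ge0$. The lemma follows.
\end{proof}

\begin{lemma}\label{lmm_prob}
The following bounds hold for all $t$ and all $r>0$.
\begin{enumerate}[(i)]
\item Let $\mu>\mu_*$. If $a$ is large enough and $\delta=a^2r^4$, then $\QQ(V_r(\omega_{t,\delta})\ge ar^4)\ge e^{-\mu a}$.
\item If $R$ is large enough and $\delta=r^4/R^3$, then $\QQ(Z^*(\omega_{t,\delta})\ge r)\ge cR^{1/2}e^{-3R/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By scaling, take $r=1$. On $\{V_1\ge a,\ \sigma<a^2\}$, the density in Lemma \ref{lmm_trial} is at least $1$. So it is enough to prove that
\begin{equation}\label{inq_goal}
\NN_0(V_1\ge a,\ \sigma<a^2)\ge e^{-\mu a}.
\end{equation}
Fix $\mu_*<\mu_1<\mu_2<\mu$. By Lemma \ref{lmm_cons}(ii), there are arbitrarily large $a_0\ge1$ with
\[
\int_1^2\NN_z(Z_*>0,\ \cO_1\ge a_0)\,dz\ge2e^{-\mu_1a_0}.
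\]
Otherwise $\int_1^2J(z,\mu')\,dz$ would be finite for $\mu_*<\mu'<\mu_1$. Call a snake \emph{good} if $Z_*>0$, $\cO_1\ge a_0$ and $\sigma\le b$, and let $q(z)=\NN_z(\text{good})$. We choose $b=b(a_0)$ so that $\int_1^2q\ge e^{-\mu_1a_0}$.

In the spine decomposition (F3), call the step $[T_1+j,T_1+j+1]$ \emph{successful} if
\begin{itemize}
\item $U$ stays in $(1/2,3)$ during the step and ends it in $[1,2]$;
\item exactly one good snake is grafted during the step;
\item the other snakes grafted during the step have total duration at most $1$.
\end{itemize}
Given $U$, the number of good snakes in the step is Poisson with mean $\nu=4\int q(U_t)\,dt\le4\NN_0(\sigma\ge1)<2$. It equals $1$ with probability at least $e^{-2}\nu$. Independently, the third condition holds with probability at least $c$. The transition density of $U$ killed outside $(1/2,3)$ is bounded below on $[1,2]^2$ at times in $[1/3,2/3]$. Hence a step that starts in $[1,2]$ is successful with probability at least $c_0\int_1^2q$, where $c_0$ does not depend on $a_0$ or $b$. We fix $a_0$ so large that this is at least $e^{-\mu_2a_0}$.

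Choose $K$ such that the snakes grafted before $T_1$ have total duration at most $K$ with probability at least $1/2$, and such that the same is true of the snakes grafted before $\Lambda_4$ on a spine started anywhere in $[1,2]$. The Markov property gives, for $x\in[3,4]$ and $k\ge1$,
\[
\NN_x\big(V_1\ge ka_0,\ \sigma\le2K+k(b+1)\bigm|Z_*=0\big)\ge\tfrac14e^{-\mu_2ka_0}.
\]
Take $k=\lceil a/a_0\rceil$ and integrate against $3x^{-3}dx$. This proves \eqref{inq_goal} for large $a$.

(ii) By scaling, take $r=\delta=R$. For $u>0$, put
\[
H(u)=\NN_0\big((u-\sigma)^{-1/2};\ \sigma<u,\ Z^*\ge R\big).
\]
This function is continuous, since the finite measure $\NN_0(\sigma\in\cdot\,,Z^*\ge R)$ has a locally bounded density on $(0,\infty)$. By \eqref{for_delmas},
\[
\int_0^\infty e^{-\lambda u}H(u)\,du=\frac{3\sqrt{\pi/2}}{\sinh^2((2\lambda)^{1/4}R)}=6\sqrt{2\pi}\sum_{n\ge1}n\,e^{-2n(2\lambda)^{1/4}R}.
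\]
Each exponential is the Laplace transform of a one-sided stable density of index $1/4$. Keeping only $n=1$, we get $H(u)\ge(32R^4)^{-1}f(u/(32R^4))$, where $f$ is the density with Laplace transform $e^{-\lambda^{1/4}}$. It is classical \cite[Section 2.5]{Zol} that
\[
f(x)\sim c\,x^{-7/6}\exp\big(-\tfrac34(4x)^{-1/3}\big)\qquad\text{as }x\downarrow0.
\]
Thus $H(R)\ge cR^{-1/2}e^{-3R/2}$ for large $R$. By \eqref{for_delmas} with $\lambda=1/2$, the contribution of $\{\sigma\le R/2\}$ to $H(R)$ is at most
\[
(R/2)^{-1/2}e^{R/4}\,\NN_0(e^{-\sigma/2};Z^*\ge R)\le CR^{-1/2}e^{-7R/4},
\]
which is negligible. On the remaining event $\sigma>R/2$, so Lemma \ref{lmm_trial} gives the claim.
\end{proof}

\begin{lemma}\label{lmm_dense}
Almost surely, the following holds for every compact interval $J\subset(0,1)$, all $\theta,\gamma>0$ with $\theta+\gamma<4$, both signs and all large $n$. Every subinterval of $J$ of length $r_n^{4-\theta-\gamma}$ contains a time $s$ with $\theta^\pm(p(s),r_n)\ge\theta$.
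\end{lemma}

\begin{proof}
We may assume that $\theta$, $\gamma$ and the endpoints of $J$ are rational. Write $r=r_n$. For the sign $+$, use the event of Lemma \ref{lmm_prob}(i) with $a=\theta L/\mu_*$. For the sign $-$, use the event of Lemma \ref{lmm_prob}(ii) with $R=2\theta L/3$. For large $n$, in both cases $\delta\le r^4L^3$, and the event has $\QQ$-probability at least $r^{\theta+\gamma/2}$.

Cut $J$ into consecutive intervals of length $\frac12r^{4-\theta-\gamma}$, and discard the remainder. Each interval contains at least $r^{-\theta-3\gamma/4}$ disjoint windows. By Lemma \ref{lmm_trial}, the $\QQ$-probability that the event fails in all windows of some interval is at most $2r^{-4}\exp(-r^{-\gamma/4})$, which is summable in $n$. By \eqref{abs_cont}, $\PP$-almost surely and for large $n$, each interval contains a window in which the event occurs. Now apply \eqref{imp_thick} or \eqref{imp_thin}.
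\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm_main}}\label{ss_cpl}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\theta>4$ and $\gamma<\theta-4$, the number of balls in Lemma \ref{lmm_cover} is less than one, so the set being covered is empty. Hence $\limsup_{r\downarrow0}\sup_x\theta^\pm(x,r)\le4$. Lemma \ref{lmm_dense} gives $\liminf_n\sup_x\theta^\pm(x,r_n)\ge4$. Since $M$ and $m$ are nondecreasing and $r_{n+1}/r_n\to1$, the last bound extends to all $r\downarrow0$. Thus $\sup_x\theta^\pm(x,r)\to4$, which is the assertion.
\end{proof}

\section{Proofs of Propositions \ref{prop_second} and \ref{prop_dim}}

The covering in Lemma \ref{lmm_cover} loses a factor $r^{-\gamma}$, which is too much for Proposition \ref{prop_second}. We replace it by a decomposition according to the volume near the center of the ball.

\begin{proof}[Proof of Proposition \ref{prop_second}]
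Let $R$ be large and $r\le\eta/8$. Put $w=r/R$ and $v=Rw^4=r^4/R^3$. We first show that
\begin{equation}\label{inq_sharp}
\PP(A_\eta,\ m(r)\le v)\le C_\eta\,r^{-4}R^{7/2}e^{-3R/2}.
\end{equation}
For $k\ge1$, let $s_k=2^{-k}w$ and $v_k=2^{-5k}w^4$, and let $v_0=\infty$. Define
\[
E_k=\big\{y\in\cS:\Vol(B(y,r-w))\le v,\ \Vol(B(y,s_k))\le v_{k-1}\big\}.
\]
The infimum defining $m(r)$ is attained, by lower semicontinuity. Suppose that $\Vol(B(x,r))\le v$. By (F1), there is a smallest $k\ge1$ with $\Vol(B(x,s_k))\ge v_k$. For $y\in B(x,s_k)$, we have $B(y,r-w)\subset B(x,r)$ and $B(y,s_k)\subset B(x,2s_k)$. By the minimality of $k$, this shows that $B(x,s_k)\subset E_k$. In particular, $\Vol(E_k)\ge v_k$.

Note that $s_k^4/v_{k-1}=2^{k-5}$ for $k\ge2$. Markov's inequality, \eqref{inq_reroot} and Lemma \ref{lmm_low} with radius $r-w$ now give
\begin{align*}
\PP(A_\eta,\ m(r)\le v)&\le\sum_{k\ge1}\frac2{v_k}\,\PP(V_{s_k}\le v_{k-1},\ V_{r-w}\le v,\ Z_*\le-\eta)\\
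&\le C_\eta w^{-4}R^{-1/2}e^{-3R/2}\sum_{k\ge1}2^{5k}\exp(-c\,2^{k/3}).
\end{align*}
This is \eqref{inq_sharp}.

For the other direction, place at least $c/v$ disjoint windows with $\delta=v$ in $[1/4,3/4]$. Let $N$ be the event that $Z^*(\omega_{t,\delta})<r$ for all of them. By \eqref{imp_thin} and Lemmas \ref{lmm_trial} and \ref{lmm_prob}(ii),
\begin{equation}\label{inq_sharp2}
\{m(r)>v\}\subset N,\qquad\QQ(N)\le\exp\big(-c\,r^{-4}R^{7/2}e^{-3R/2}\big).
\end{equation}

Finally, fix $z\in\RR$ and define $R$ by $\frac32R=4L+\frac72\log L+z$. Then $\{m(r)\le v\}$ is the event that the variable in the proposition is at least $z$, and
\[
r^{-4}R^{7/2}e^{-3R/2}\to(8/3)^{7/2}e^{-z}\qquad\text{as }r\downarrow0.
\]
Letting $z\to\infty$ and then $\eta\downarrow0$ in \eqref{inq_sharp} controls the upper tail. By \eqref{abs_cont}, $\PP(N)$ is uniformly small when $\QQ(N)$ is small, so letting $z\to-\infty$ in \eqref{inq_sharp2} controls the lower tail.
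\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dim}]
Fix a sign and let $\Theta(x)=\limsup_{r\downarrow0}\theta^\pm(x,r)$. We must show that, for every $\theta\in[0,4]$, the set $G\cap\{\Theta=\theta\}$ is nonempty and has dimension $4-\theta$. We work on the event of probability one where (F1) and Lemmas \ref{lmm_cover} and \ref{lmm_dense} hold.

Let $0<\gamma<\theta$. If $\Theta(x)\ge\theta$, monotonicity of the volume in the radius gives $\theta^\pm(x,r_n)\ge\theta-\gamma$ for infinitely many $n$. By Lemma \ref{lmm_cover}, for large $n$ the points satisfying this inequality are covered by $r_n^{\theta-4-2\gamma}$ balls of radius $r_n$. Summing over $n$ and letting $\gamma\downarrow0$, we obtain
\begin{equation}\label{inq_dimup}
\dim\{\Theta\ge\theta\}\le4-\theta .
\end{equation}
This also holds for $\theta=0$, by the H\"older continuity of $p$.

Next, we claim that
\begin{equation}\label{inq_pull}
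\dim p^{-1}(F)\le\tfrac14\dim F\qquad\text{for all }F\subset\cS.
\end{equation}
Fix $\gamma>0$ and cut $[0,1]$ into intervals of length $r^{4+\gamma}$. For small $r$, each interval that meets $p^{-1}(B(x,r))$ is mapped into $B(x,2r)$, whose volume is at most $r^{4-\gamma}$ by (F1). So there are at most $r^{-2\gamma}+1$ such intervals. Applying this to each ball of a cover of $F$ gives $\dim p^{-1}(F)\le(\dim F+2\gamma)/(4+\gamma)$, and \eqref{inq_pull} follows.

Put $d=1-\theta/4$, and choose a compact interval $J\subset p^{-1}(G)\cap(0,1)$ with nonempty interior. If $\theta<4$, then \eqref{inq_dimup} and \eqref{inq_pull} show that $p^{-1}\{\Theta>\theta\}$ is a countable union of sets of dimension less than $d$. Its Hausdorff measure $\cH^d$ is therefore zero. In view of \eqref{inq_pull}, it suffices to prove that
\begin{equation}\label{inq_need}
\cH^d\big(J\cap p^{-1}\{\Theta\ge\theta\}\big)>0 .
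\end{equation}
For $\theta=4$, we read \eqref{inq_need} as saying that the set is nonempty. This is enough, because $\Theta\le4$ everywhere. For $\theta=0$, \eqref{inq_need} is trivial.

Let $\theta>0$, $\gamma_k=\theta/(4k)$ and $\theta_k=\theta-3\gamma_k$. By Lemma \ref{lmm_dense}, we can choose a radius $u_k\le1/k$, as small as we wish, and a finite set $\Sigma_k\subset J$ with two properties:
\begin{itemize}
\item $\theta^\pm(p(s),u_k)\ge\theta_k$ for all $s\in\Sigma_k$;
\item every point of $J$ is within distance $u_k^{4-\theta+2\gamma_k}$ of $\Sigma_k$.
\end{itemize}
Put $\ell_k=u_k^{4+\gamma_k}$. If $u_k$ is small enough, then $|s'-s|\le\ell_k$ implies $D(s,s')\le u_k^{1+\gamma_k/8}$. For $s\in\Sigma_k$, inclusion of balls then gives
\[
\theta^\pm\big(p(s'),\,u_k\pm u_k^{1+\gamma_k/8}\big)\ge\theta_k-\gamma_k .
\]
Consequently, $\Theta\circ p\ge\theta$ on the set
\[
\Sigma=J\cap\bigcap_{K\ge1}\bigcup_{k\ge K}\bigcup_{s\in\Sigma_k}(s-\ell_k,s+\ell_k).
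\]
By Baire's theorem $\Sigma$ is nonempty, which settles the case $\theta=4$.

For $0<\theta<4$, we have $\ell_k^d>u_k^{4-\theta+2\gamma_k}$. So, for every $k$, the intervals of radius $\ell_k^d$ centered in $\Sigma_k$ cover $J$. We use the mass transference principle \cite[Theorems 2 and 3]{BV}: if $0<d<1$, $\ell_i\to0$, and almost every point of $J$ lies in infinitely many intervals $(s_i-\ell_i^d,s_i+\ell_i^d)$, then the set of points of $J$ lying in infinitely many intervals $(s_i-\ell_i,s_i+\ell_i)$ has infinite $\cH^d$-measure. Thus $\cH^d(\Sigma)=\infty$, and \eqref{inq_need} is proved.
\end{proof}

\appendix

\section{A Laplace transform formula for the Brownian snake}\label{sec_app}

Under the excursion measure $\NN_x$ of the Brownian snake \cite{LG99}, the lifetime $\zeta$ follows It\^o's measure, normalized so that its duration $\sigma$ has density $(8\pi t^3)^{-1/2}$. Given $\zeta$, the labels $Z$ are as in \eqref{def_Z}, but start from $x$. We have $\PP=\NN_0(\cdot\mid\sigma=1)$. Conditioning instead on $\sigma=t$ multiplies volumes by $t$ and labels by $t^{1/4}$. Write $Z_*=\min Z$, $Z^*=\max Z$ and
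\[
V_r=\int_0^\sigma\1_{\{Z_s<Z_*+r\}}\,ds,\qquad\cO_r=\int_0^\sigma\1_{\{Z_s<r\}}\,ds .
\]
Recall that $\NN_x(1-e^{-\lambda\sigma})=\sqrt{\lambda/2}$, and that $\NN_x(Z_*\le y)=\frac32(x-y)^{-2}$ for $y<x$. We use the following known facts.

\smallskip\noindent
{\bf (F1) Distances} (\cite{LG10} and \cite[Section 2]{LG22}). Let $x_*$ be the point of minimal label. Then $D(x_*,p(t))=Z_t-Z_*$, so that $\Vol(B(x_*,r))=V_r$. Almost surely, $p$ is H\"older continuous of every order less than $1/4$, and for every $\gamma>0$ we have $r^{4+\gamma}\le m(r)\le M(r)\le r^{4-\gamma}$ for small $r$. If $[\![s,t]\!]$ denotes the path from $s$ to $t$ in the tree coded by $\zeta$, the cactus bound reads
\begin{equation}\label{inq_cactus}
D(s,t)\ge Z_s+Z_t-2\min_{[\![s,t]\!]}Z .
\end{equation}

\noindent
{\bf (F2) Re-rooting} (\cite[Proposition 4 and its proof]{LG22}). Under $\PP$, pointing $\cS$ at $x_*$ gives the same law as pointing it at a point sampled from $\Vol$. The law $\PP$ is also invariant under re-rooting the snake at a uniform time, which does not change the space pointed at $x_*$. Hence, given this pointed space, $-Z_*=D(x_*,p(0))$ is distributed as the distance from $x_*$ to a point sampled from $\Vol$.

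\smallskip\noindent
{\bf (F3) Spine decomposition} (\cite{LG15}, in the form given in \cite[Section 2.4]{LG22}). Under a probability $\bP$, let $U$ be a nine-dimensional Bessel process started at $0$, with hitting times $T_a$ and last passage times $\Lambda_a$. Given $U$, let $\sum_i\delta_{(t_i,\omega_i)}$ be a Poisson measure with intensity $4\,dt\,\NN_{U_t}(d\omega;Z_*>0)$. We say that $\omega_i$ is \emph{grafted} at time $t_i$. Under $\NN_x(\cdot\mid Z_*=0)$, the occupation measure of $Z$ has the law of the sum of the occupation measures of the snakes grafted before $\Lambda_x$.

\smallskip\noindent
{\bf (F4) The semilinear equation} (\cite{Dyn,LG99}). For bounded measurable $f\ge0$, the function $u(x)=\NN_x(1-\exp(-\int_0^\sigma f(Z_s)\,ds))$ is $C^1$ and satisfies $\frac12u''=2u^2-f$ in the sense of distributions.

\smallskip\noindent
{\bf (F5) Duration and maximum} (\cite{Del}). For $\lambda,R>0$,
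\begin{equation}\label{for_delmas}
\NN_0(e^{-\lambda\sigma};Z^*\ge R)=\frac{3\sqrt{\lambda/2}}{\sinh^2((2\lambda)^{1/4}R)} .
\end{equation}

We now derive the formula used in the paper. For $y>0$ and $\lambda<\frac92y^2$, put
\[
\Phi(y,\lambda)=\int_0^\infty\frac{dv}{\sqrt{\frac83(y+v)^3-4\lambda v}} .
\]
The condition on $\lambda$ says exactly that the polynomial under the root is positive on $[0,\infty)$. The function $\Phi$ is real analytic, $\partial_y\Phi<0$, and $\Phi\to0$ as $y\to\infty$. If $\lambda\ge0$, then $\Phi\to\infty$ as $y$ decreases to the boundary of the domain. If $\lambda=-\mu<0$, then
\[
\Phi(0+,-\mu)=\frac12\Big(\frac3{2\mu}\Big)^{1/4}\int_0^\infty\frac{dt}{\sqrt{t+t^3}}=\frac12\Big(\frac3{2\mu}\Big)^{1/4}\frac{\Gamma(1/4)^2}{2\sqrt\pi}=\Big(\frac{\mu_*}\mu\Big)^{1/4}.
\]
So, for $R>0$ and $\lambda>-\mu_*R^{-4}$, the equation $\Phi(y,\lambda)=R$ has a unique solution $y=y(R,\lambda)$. This solution is real analytic in $(R,\lambda)$, and it tends to $0$ as $\lambda\downarrow-\mu_*R^{-4}$. Set $\rho=\rho(R,\lambda)=\sqrt{3/(2y)}$.

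\begin{theorem}\label{thm_lap}
For $x\ge R>0$ and $\lambda>-\mu_*R^{-4}$,
\begin{align}
\NN_x\big(1-\1_{\{Z_*>0\}}e^{-\lambda\cO_R}\big)&=\frac3{2(x-R+\rho)^2},\label{for_u}\\
\NN_x\big(e^{-\lambda V_R}\bigm|Z_*=0\big)&=\frac{x^3}{(x-R+\rho)^3}\cdot\frac{\rho^3}{3\,|\partial_y\Phi(y,\lambda)|}.\label{for_lap}
\end{align}
\end{theorem}

\begin{proof}
Suppose first that $\lambda>0$. Let $u(x)$ be the left side of \eqref{for_u}, now for all $x>0$. Then $\frac32x^{-2}\le u(x)\le\frac32x^{-2}+\sqrt{\lambda/2}$, and $u(x)\le\frac32(x-R)^{-2}$ for $x>R$. By translating the labels, we see that $u$ is nonincreasing. Apply (F4) with $f=\lambda\1_{(0,R)}+n\1_{(-\infty,0]}$ and let $n\uparrow\infty$. The limit $u$ is $C^1$ on $(0,\infty)$ and solves $u''=4u^2-2\lambda\1_{(0,R)}$.

Put $y=u(R)$. On $[R,\infty)$, the decay at infinity gives $u'=-\sqrt{8u^3/3}$, hence $u(x)=\frac32(x-R+\sqrt{3/(2y)})^{-2}$. On $(0,R]$, matching the derivative at $R$ gives
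\[
u'^2=\tfrac83u^3-4\lambda(u-y).
\]
The derivative cannot vanish in $(0,R)$. Indeed, at such a point we would also have $u''=0$, because $u'\le0$, and then $u$ would be constant on $(0,R)$. Since $u(0+)=\infty$, it follows that $\lambda<\frac92y^2$ and $R=\Phi(y,\lambda)$. This proves \eqref{for_u}.

Let $\varphi(x,R)$ be the left side of \eqref{for_lap}. By \eqref{for_u} and translation, for $b<b'<R$,
\[
\int_b^{b'}\varphi(x-z,R-z)\frac{3\,dz}{(x-z)^3}=\NN_x(e^{-\lambda\cO_R};b<Z_*\le b')=\Big[\frac3{2(x-R+\rho(R-z,\lambda))^2}\Big]_{z=b}^{z=b'}.
\]
By (F3), $\varphi(x-z,R-z)$ is monotone in $z$. The expression in brackets is $C^1$, so we may differentiate at $z=0$. This gives $\varphi(x,R)=x^3(x-R+\rho)^{-3}\partial_R\rho$. Finally, $\partial_R\rho=\rho^3/(3|\partial_y\Phi|)$, and \eqref{for_lap} follows.

Both right sides are real analytic in $\lambda>-\mu_*R^{-4}$. The Laplace transform of a positive measure is singular at its abscissa of convergence, when this is finite \cite[Chapter II, Theorem 5b]{Wid}. Apply this to the left side of \eqref{for_lap} and to the $\lambda$-derivative of the left side of \eqref{for_u}. Both identities extend to the stated range.
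\end{proof}

Write $J(x,\mu)=\NN_x(e^{\mu\cO_1}-1;Z_*>0)$. The three consequences below are all that we use of Theorem \ref{thm_lap}.

\begin{lemma}\label{lmm_cons}
The following statements hold.
\begin{enumerate}[(i)]
\item If $0<\mu<\mu_*$, then $\sup_{x\ge1}\NN_x(e^{\mu V_1}\mid Z_*=0)<\infty$.
\item If $\mu>\mu_*$, then $J(x,\mu)=\infty$ for all $x>1$, with at most one exception.
\item For all $R>0$, $\NN_{2R}(e^{-V_R/2}\mid Z_*=0)\le Ce^{-2R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $1=\Phi(y,-\mu)<\Phi(y,0)=\rho$. So the first factor in \eqref{for_lap} is at most $1$, and the second does not depend on $x$.

(ii) For $0\le\mu<\mu_*$, put $t=1/\rho(1,-\mu)$, which tends to $0$ as $\mu\uparrow\mu_*$. By \eqref{for_u},
\[
u_x(\mu)\coloneqq\frac3{2x^2}-J(x,\mu)=\frac{3t^2}{2(1+(x-1)t)^2},\qquad x\ge1 .
\]
Suppose that $J(x,\mu')$ and $J(x',\mu')$ are finite for some $1<x<x'$ and $\mu'>\mu_*$. Then $u_x$ and $u_{x'}$ are analytic near $\mu_*$. Their ratio is meromorphic there and tends to $1$ from the left, so it is analytic too. For $\mu<\mu_*$, this ratio equals $(1+(x'-1)t)^2/(1+(x-1)t)^2$. Hence $t=O(\mu_*-\mu)$.

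On the other hand, $u_1(\mu)=\frac32t^2$ is concave and positive on $[0,\mu_*)$, and $u_1(0)=\frac32$. Thus $t^2\ge1-\mu/\mu_*$, a contradiction.

(iii) We may assume that $R$ is large. For $\lambda=1/2$ we have $y=\frac13+\varepsilon$, where $\varepsilon>0$ tends to $0$ as $R\to\infty$. Since $\rho$ is bounded, \eqref{for_lap} with $x=2R$ is at most $C/|\partial_y\Phi|$. In the variable $u=y+v$, the polynomial in the definition of $\Phi$ becomes
\[
P(u)=\tfrac83(u-\tfrac12)^2(u+1)+2\varepsilon .
\]
For $|z|\le1/6$, we have $P(\frac12+z)^{-1/2}\le(1+|z|)(4z^2+2\varepsilon)^{-1/2}$. The integral of $P^{-1/2}$ over $[2/3,\infty)$ is bounded. Therefore
\[
R=\int_y^\infty P(u)^{-1/2}\,du\le\tfrac12\log(1/\varepsilon)+C .
\]
It follows that
\[
|\partial_y\Phi|=\int_y^\infty4u^2P(u)^{-3/2}\,du\ge\int_{1/2}^{1/2+\sqrt\varepsilon}P(u)^{-3/2}\,du\ge\frac c\varepsilon\ge ce^{2R},
\]
which proves (iii).
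\end{proof}

\end{document}
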